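\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SP}{\mathsf{\#P}}
\newcommand{\SQ}{\mathsf{\#BQP}}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\pr}[1]{\textup{\textsc{#1}}}
\DeclareMathOperator{\rk}{rank}

\title{Counting quantum witnesses:\\ a binomial basis theorem for $\SQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\SQ$ consists of the dimensions of witness spaces of efficient
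quantum verifiers. It contains the Kronecker and plethysm coefficients, and
serves as a quantum version of a combinatorial interpretation. We determine
which operations preserve it. Relative to a random oracle, a function
$\N^k\to\N$ is a closure property of $\SQ$ if and only if it is a polynomial
with nonnegative integer coefficients in the binomial basis. Thus $\SQ$ and
$\SP$ have the same closure properties there.

We prove a matching theorem for inputs that satisfy a promise. In particular,
no relativizing method can decrement a positive $\SQ$ function, or perform an
exact division. We also separate from $\SQ$, by a classical oracle, the halved
or decremented solution counts of complete problems for $\mathsf{PPA}$,
$\mathsf{PPAD}$, $\mathsf{PLS}$ and $\mathsf{CLS}$.
\end{abstract}

\section{Introduction}

\subsection{Foreword}
There are two standard ways to explain why a number is a nonnegative integer.
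One can exhibit a set of that size, or a vector space of that dimension. The
second is usually much easier. Vector spaces have orthogonal complements and
isotypic components, and so their dimensions can be subtracted and divided in
ways that have no counterpart for sets.

Each kind of explanation has a complexity class. Sets with an efficient
membership test give $\SP$, which Ikenmeyer and Pak \cite{IP22} use as the
definition of a \emph{combinatorial interpretation}. Subspaces with an
efficient membership test give $\SQ$ \cite{BFS11,SZ09}. The second class has
recently succeeded where the first has not. It contains the Kronecker
coefficients \cite{BC+24,IS23} and the plethysm coefficients \cite{CH+26},
while membership in $\SP$ is open for both.

The key idea of \cite{IP22} is to test an inequality or a congruence by
substituting arbitrary counting functions into it, and to read off the outcome
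from the expansion in the binomial basis. Many classical facts fail this test
for $\SP$. This leaves the following question, which \cite{IP22} does not treat.

\begin{quote}
\emph{Does $\SQ$ have closure properties that $\SP$ lacks? In particular, can a
quantum verifier subtract one witness, or divide the number of witnesses by a
constant?}
\end{quote}

We show that the answer is no, in the relativized sense in which the closure
properties of $\SP$ are known. The question arises naturally from the papers
above, although we do not know it as a numbered conjecture. All our lower bounds
are oracle results, and an unconditional classification would imply
$\mathsf P\ne\mathsf{NP}$, see \S\ref{s:open}.

\subsection{Motivational examples of $\SQ$ functions}

\noindent(1) Bravyi, Chowdhury, Gosset, Havl\'\i\v cek and Zhu \cite{BC+24}
proved that an explicit \emph{multiple} of the Kronecker coefficient is in
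$\SQ$. The factor was removed in \cite{IS23} by constructing another projector.
Closure under exact division would have made this step automatic.

\smallskip\noindent(2) Let a verifier accept a space $E$ of dimension $f$, and
let $p$ be a fixed prime. Every nontrivial eigenvalue of the cyclic shift on
$E^{\otimes p}$ has multiplicity $(f^p-f)/p$. So some divisions can be done by
symmetry alone, with no choice of orbit representatives.

\smallskip\noindent(3) The characteristic function of a $\mathsf{BQP}$ language
is in $\SQ$. By \cite{RT22}, there are oracles relative to which $\SQ$ is
strictly larger than $\SP$.

\subsection{Motivational non-examples}

\noindent(1) Nonvanishing of a $\SQ$ function is a $\mathsf{QMA}$ predicate.
Hence, if $(f-g)^2\in\SQ$ for all $f,g\in\SP$, then
$\mathsf{coC_=P}\subseteq\mathsf{QMA}$. This is the argument of
\cite[\S2.3]{IP22} with a quantum verifier.

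\smallskip\noindent(2) Let $X$ be a nonempty set of classical witnesses. It has
no distinguished element to discard. On the other hand, $\mathbb C^X$ does have
a distinguished hyperplane, where the coordinates sum to zero. It is tempting to
conclude that $|X|-1$ is in $\SQ$. Relative to an oracle it is not.

\smallskip\noindent(3) An involution on an even number of points has an even
number of fixed points. Relative to an oracle, half of this number is not
in $\SQ$.

\smallskip
The last two examples cannot be handled by the argument in~(1), since their
nonvanishing is in $\mathsf{NP}$. Nor does it help that the trace of a verifier
is a low degree polynomial in the oracle bits \cite{BB+01,FR99}, since $x-1$ and
$x/2$ have degree one. We have to work with the accepted subspaces themselves.

\section{Definitions, notation and first steps}

\subsection{Basic notation}
Let $\N=\{0,1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. For $x,a\in\N^k$ write
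$\binom xa=\prod_i\binom{x_i}{a_i}$ and $\|a\|=\sum_i a_i$. Vectors are compared
coordinatewise. Oracles are classical, and we identify a language with its
characteristic function. A \emph{random oracle} contains each string
independently with probability $1/2$. All projectors are orthogonal.

\subsection{The class $\SQ$}
A \emph{verifier} is a polynomial time uniform family of quantum circuits $V_w$
with oracle gates $|y,b\rangle\mapsto|y,b\oplus A(y)\rangle$. The circuit acts
on a witness register and on ancillas. Its \emph{acceptance operator} is
\[
M(A)\,=\,J^\dagger\, V_w^\dagger\, \Pi\, V_w\, J ,
\]
where $J$ appends the ancillas in state zero and $\Pi$ projects onto acceptance.
A function $f$ is in $\SQ^A$ if, for some verifier and all $w$, this operator
has no eigenvalue in $(\frac13,\frac23)$ and exactly $f(w)$ eigenvalues
$\ge\frac23$, counted with multiplicity.

The procedure of Marriott and Watrous \cite{MW05} keeps the witness register,
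runs the circuit and its inverse $O(\ell)$ times, and replaces $M$ by $g(M)$,
where $g(t)=\Pr[\mathrm{Bin}(\ell,t)\ge\ell/2]$. We may therefore require
exponentially small error. Let $P(A)$ be the spectral projector of $M(A)$ for
the eigenvalues above $\frac12$. For $|w|=n$, we say that $V_w$
\emph{counts $r$ on $A$} if
\[
\|M(A)-P(A)\|\,\le\,\ve_n:=2^{-n-2}\qquad\text{and}\qquad \rk P(A)=r .
\]
Then $f\in\SQ^A$ if and only if some verifier counts $f(w)$ on $A$ for all $w$.

\subsection{Closure properties}
Let $S\subseteq\N^k$ and $\vp:S\to\N$. For a class $\mathsf C$, denote by
$\vp(\mathsf C)$ the set of functions $w\mapsto\vp(f_1(w),\ldots,f_k(w))$, where
$f_i\in\mathsf C$ and $(f_1(w),\ldots,f_k(w))\in S$ for all $w$. We call $\vp$ a
\emph{closure property} of $\mathsf C$ if $\vp(\mathsf C)\subseteq\mathsf C$.
Following \cite{IP22}, a polynomial is \emph{binomial-good} if it is a linear
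combination of the $\binom xa$ with nonnegative integer coefficients.

\begin{proposition}\label{p:easy}
For every oracle $A$ we have $\SP^A\subseteq\SQ^A$, and every binomial-good
polynomial is a closure property of both classes.
\end{proposition}

\begin{proof}
For the inclusion, measure the witness and run the classical test. The statement
for $\SP^A$ is standard. For $\SQ^A$, direct sums and tensor products of
acceptance operators give sums and products of functions, once the error is
small enough. To obtain $\binom fa$ for a fixed $a\in\N$, take $a$ witness
registers, measure the projector $\Lambda$ onto the antisymmetric subspace, and
run the verifier on each register, as in \cite{JK+12}. The acceptance operator
is $\Lambda M^{\otimes a}\Lambda$. Its nonzero eigenvalues are products over
$a$-subsets of the eigenvalues of $M$, so $\binom fa$ of them are near $1$ and
the others are near~$0$. Approximating $\Lambda$ in a fixed gate set moves the
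eigenvalues by an arbitrarily small constant.
\end{proof}

\subsection{Positive expansions}
A \emph{positive expansion} of $\vp:S\to\N$ is a family $c_a\in\N$, $a\in\N^k$,
such that
\begin{equation}\label{eq:exp}
\vp(x)\,=\,\sum_{a\le x}c_a\binom xa\qquad\text{for all } x\in S .
\end{equation}
Call $\vp$ \emph{tame} if $S$ is finite, or if $\vp$ is bounded by a polynomial
and for some $\alpha>0$ there are infinitely many $x\in S$ with
$\min_i x_i\ge\|x\|^\alpha$.

\begin{lemma}\label{l:compact}
If the restriction of $\vp$ to every finite subset of $S$ has a positive
expansion, then so does $\vp$. If $\vp$ is tame and has a positive expansion,
then it agrees on $S$ with a binomial-good polynomial.
\end{lemma}

\begin{proof}
We may always take $c_a=0$ unless $a\le x$ for some $x\in S$. For such $a$,
an expansion that is valid at $x$ has $c_a\le\vp(x)$. Exhaust $S$ by finite
sets, and pass to a subsequence of expansions along which every $c_a$ is
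eventually constant. Each equation \eqref{eq:exp} has finitely many terms, so it
holds in the limit.

The second claim is clear for finite $S$. Otherwise $\vp(x)=O(\|x\|^d)$ for some
$d$, while $\binom xa=\Omega(\|x\|^{\alpha\|a\|})$ along the given points.
Hence $c_a=0$ for $\|a\|>d/\alpha$.
\end{proof}

\section{Main results}

\subsection{The quantum binomial basis theorem}

\begin{theorem}[Quantum binomial basis theorem]\label{t:random}
With probability one over a random oracle $A$, the following are equivalent for
every $k$ and every function $\vp:\N^k\to\N$:
\begin{enumerate}
\item[(a)] $\vp(\SQ^A)\subseteq\SQ^A$,
\item[(b)] $\vp(\SP^A)\subseteq\SP^A$,
\item[(c)] $\vp(\SP^A)\subseteq\SQ^A$,
\item[(d)] $\vp$ is a binomial-good polynomial.
\end{enumerate}
\end{theorem}

Note that (c) allows a quantum verifier for the output and asks only for
classical inputs. That (b) holds for all oracles exactly in case (d) is due to
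Hertrampf, Vollmer and Wagner \cite{HVW95}, building on \cite{C+89}. The
implication from (c) to (d) is the new part.

\subsection{Closure properties under a promise}

\begin{theorem}[Promise theorem]\label{t:promise}
Let $S\subseteq\N^k$ and $\vp:S\to\N$. If $\vp(\SP^A)\subseteq\SQ^A$ for all
oracles~$A$, then $\vp$ has a positive expansion. If $\vp$ is tame, then the
following are equivalent: $\vp$ is a closure property of $\SQ^A$ for all $A$;
it is a closure property of $\SP^A$ for all $A$; it agrees on $S$ with a
binomial-good polynomial.
\end{theorem}

For polynomials on graph varieties, the statement about $\SP$ is contained in
the diagonalization theorem of \cite[\S6]{IP22}. Here $S$ need not have any
algebraic structure.

\subsection{Counting classes and $\mathsf{TFNP}$}\label{ss:tfnp}
In the next three problems, the oracle stores for each $n$ a table with one
entry for each of $2^{O(n)}$ nodes. Inputs of length $n$ refer to this table.
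\begin{itemize}
\item \pr{Lonely}. The table is a map on an even number of nodes. Count the
nodes that do not lie on a $2$-cycle. This number is even.
\item \pr{Iter}. The nodes are linearly ordered, and the table is a map with
$C(x)\ge x$ and $C(0)>0$. Count the nodes with $C(x)\ne x$ and $C(C(x))=C(x)$.
This number is positive.
\item \pr{Excess}. The table lists successors and predecessors in a digraph
with outdegrees $\le1$ and indegrees $\le2$. Node $0$ has indegree $0$ and
outdegree $1$. Count the nonzero nodes whose two degrees differ. This number is
positive.
\end{itemize}
These come from complete problems for $\mathsf{PPA}$, $\mathsf{PLS}$ and
$\mathsf{PPAD}$, respectively. The last is called \pr{SourceOrExcess}(2,1) in
\cite[\S8.1]{IP22}. A pair consisting of an \pr{Excess} and an \pr{Iter}
instance gives the problem used there for $\mathsf{CLS}$.

\begin{theorem}[Halving and decrementation]\label{t:tfnp}
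There is an oracle $A$ such that none of
\[
\pr{Lonely}^A/2,\qquad \pr{Iter}^A-1,\qquad \pr{Excess}^A-1,\qquad
\pr{Excess}^A+\pr{Iter}^A-1
\]
is in $\SQ^A$.
\end{theorem}

This strengthens the halving and decrementation separations of
\cite[\S\S8.3, 8.7]{IP22} from $\SP$ to $\SQ$.

\subsection{Structure of the paper}
A classical accepting path sees a definite set of witnesses, and the argument in
\cite{IP22} sorts the paths by this set. An accepted quantum state has no such
label. Our main task is to show that the accepted space nevertheless has a basis
with labels. In Section~\ref{s:hidden} we derive a relation between the accepted
spaces of nearby oracles. In Section~\ref{s:comm} we show that this relation
forces their projectors to commute, and obtain the basis.
Section~\ref{s:diag} proves Theorems \ref{t:random} and~\ref{t:promise},
Section~\ref{s:appl} gives applications, and Section~\ref{s:tfnp} proves
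Theorem~\ref{t:tfnp}.

Several ingredients are borrowed. The estimate in Lemma~\ref{l:hybrid} is the
hybrid argument of \cite{BBBV97}, and the measure argument for random oracles
follows \cite{BG81}. The planting of random witnesses and the use of Ramsey's
theorem come from \cite{IP22}. The instances in Section~\ref{s:tfnp}, including
the trick with two tails, are adapted from \cite[\S8]{IP22}.

\section{Hidden changes}\label{s:hidden}

\subsection{The hybrid estimate}

\begin{definition}
Let $z^*,z,z'$ be jointly distributed oracles. We call $z'$ a
\emph{$\delta$-hidden change of $z$ given $z^*$} if
$\Pr[\,z'(y)\ne z(y)\mid z,z^*\,]\le\delta$ almost surely, for every string $y$.
\end{definition}

It suffices to check this bound after conditioning on any data that determine
$z$ and $z^*$.

\begin{lemma}\label{l:hybrid}
Suppose the circuit makes $q$ queries, and $z'$ is a $\delta$-hidden change of
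$z$ given $z^*$. Then for every $r$,
\[
\mathbb E\Big[\mathbf 1_{\rk P(z^*)\le r}\;
\big\|\big(M(z')-M(z)\big)P(z^*)\big\|^2\Big]\,\le\,16\,r\,q^2\delta .
\]
\end{lemma}

\begin{proof}
Condition on $z$ and $z^*$, and fix a unit vector $\psi$. The operator $M(z)$ is
a product of contractions, of which $2q$ are oracle gates. Let $\psi_t$ be the
vector that enters the $t$-th of these when $M(z)$ is applied to $\psi$. Let $Q$
project the query register onto the strings where $z'$ and $z$ differ. Replacing
the oracle gates one at a time gives
\[
\|(M(z')-M(z))\psi\|^2\,\le\,\Big(2\sum_{t=1}^{2q}\|Q\psi_t\|\Big)^2
\,\le\,8q\sum_{t=1}^{2q}\|Q\psi_t\|^2 .
\]
The $\psi_t$ do not depend on $z'$, so $\mathbb E\|Q\psi_t\|^2\le\delta$. Sum
over an orthonormal basis of the image of $P(z^*)$. This bounds the Frobenius
norm, and hence the operator norm.
\end{proof}

\subsection{Passing to the limit}
Now fix a verifier and run it on the inputs $0^n$. A change is \emph{hidden} if
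it is $\delta_n$-hidden with $\delta_n=2^{-\Omega(n)}$.

\begin{lemma}[Limit lemma]\label{l:limit}
Let $K$ be a finite set, let $r_j\in\N$ for $j\in K$, and let $R\subseteq K^3$.
For each large $n$, let $(z_j)_{j\in K}$ be jointly distributed oracles.
Assume that
\begin{enumerate}
\item[(i)] for each $(j,j',j'')\in R$, the oracles $z_{j'}$ and $z_{j''}$ are
hidden changes of a common oracle $z$, given $z_j$;
\item[(ii)] the probability that $V_{0^n}$ counts $r_j$ on $z_j$ for all
$j\in K$ does not tend to zero.
\end{enumerate}
Then there are projectors $P_j$ of rank $r_j$ on a finite-dimensional space,
such that
\[
P_{j'}P_j\,=\,P_{j''}P_j\qquad\text{for all }(j,j',j'')\in R .
\]
\end{lemma}

We assume nothing about the spectrum of $M(z)$ for the oracles $z$ in (i).

\begin{proof}
The number of queries is polynomial in $n$. By Lemma~\ref{l:hybrid} and Markov's
inequality, with probability $1-o(1)$ the following holds for every triple in
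$R$. Either $\rk P(z_j)>r_j$, or both $(M(z_{j'})-M(z))P(z_j)$ and
$(M(z_{j''})-M(z))P(z_j)$ have norm at most $1/n$. By (ii), for infinitely many
$n$ we can fix an outcome for which this holds and all counts are correct. Then
\[
\big\|\big(P(z_{j'})-P(z_{j''})\big)P(z_j)\big\|\,\le\,2\ve_n+2/n .
\]
The images of all $P(z_j)$ span a space of dimension at most $D=\sum_j r_j$.
Embed it isometrically in $\mathbb C^D$. Projectors of a given rank on
$\mathbb C^D$ form a compact set, so we can pass to a limit.
\end{proof}

We will use two special cases. If $z_{j'}$ is a hidden change of $z_{j''}$ given
$z_j$, then $P_{j'}P_j=P_{j''}P_j$. If $z_{j'}$ is a hidden change of $z_j$ given
$z_j$, then $P_{j'}P_j=P_j$, that is, $P_j\le P_{j'}$. In the second case,
equality of ranks gives $P_j=P_{j'}$.

\section{The commutation theorem}\label{s:comm}

Let $I=I_1\sqcup\dots\sqcup I_k$ be a finite set. The \emph{type} of
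$T\subseteq I$ is the vector $|T|=(|T\cap I_1|,\ldots,|T\cap I_k|)$. For
$S\subseteq\N^k$, let $\cT(S)=\{T\subseteq I: |T|\in S\}$.

\begin{theorem}[Commutation theorem]\label{t:comm}
For every finite $S\subset\N^k$ and every $\vp:S\to\N$ there is an integer $m$
with the following property. Suppose that all $I_i$ have at least $m$ elements,
and that there are projectors $P_T$ of rank $\vp(|T|)$, for $T\in\cT(S)$, on a
finite-dimensional space, with
\begin{equation}\label{eq:star}
P_{T'}P_T\,=\,P_{T''}P_T\qquad\text{whenever}\qquad T'\cap T=T''\cap T .
\end{equation}
Then $\vp$ has a positive expansion.
\end{theorem}

\begin{proof}
Let $S\subseteq\{0,\ldots,b\}^k$ and take $m\ge3b$. Then a subset of a member of
$\cT=\cT(S)$ can be enlarged to a set of the same type as that member, using
only elements outside any two prescribed members of~$\cT$.

\smallskip\noindent\emph{Step 1: the projectors commute.}
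Let $T,T'\in\cT$ and $U=T\cap T'$. Enlarge $U$ to a set $T''$ of type $|T'|$,
using elements outside $T\cup T'$. Any two of $T,T',T''$ intersect in $U$. By
\eqref{eq:star},
\[
P_{T'}P_T=P_{T''}P_T\qquad\text{and}\qquad P_{T''}P_{T'}=P_TP_{T'} .
\]
The first equation shows that $P_{T''}$ fixes the image of $P_{T'}P_T$. Therefore
\[
P_{T'}P_T\,=\,P_{T''}P_{T'}P_T\,=\,P_TP_{T'}P_T .
\]
The right side is self-adjoint. Hence so is the left side, and $P_T$ commutes
with $P_{T'}$.

\smallskip\noindent\emph{Step 2: basis vectors have labels.}
Fix a common eigenbasis. For a basis vector $e$, let
$\cF_e=\{T\in\cT:P_Te=e\}$. Applying \eqref{eq:star} to $e$, we see that
\begin{equation}\label{eq:junta}
\text{if $T\in\cF_e$, then whether $T'\in\cF_e$ depends only on $T'\cap T$.}
\end{equation}
Suppose $\cF_e\ne\varnothing$. Choose $T_1,T_2\in\cF_e$, possibly equal, such
that $U_e=T_1\cap T_2$ has as few elements as possible. We claim that
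\[
\cF_e\,=\,\{T'\in\cT: U_e\subseteq T'\}.
\]
Given $T'\in\cT$, enlarge $U_e$ to a set $T''$ of type $|T_2|$, using elements
outside $T_1\cup T'$. Then $T''\cap T_1=T_2\cap T_1$, so $T''\in\cF_e$ by
\eqref{eq:junta}. If $U_e\subseteq T'$, then $T'\cap T''=U_e=T_1\cap T''$, and
\eqref{eq:junta} with $T=T''$ gives $T'\in\cF_e$. Conversely, let $T'\in\cF_e$.
Then $T'\cap T''=T'\cap U_e$ is an intersection of two members of $\cF_e$, so
$U_e\subseteq T'$ by minimality. This proves the claim.

Let $c_U$ be the number of basis vectors with $\cF_e\neq\varnothing$ and
$U_e=U$. We obtain
\begin{equation}\label{eq:sum}
\vp(|T|)\,=\,\rk P_T\,=\,\sum_{U\subseteq T}c_U\qquad\text{for all }T\in\cT .
\end{equation}

\smallskip\noindent\emph{Step 3: symmetrization.}
Every label is contained in a member of $\cT$, so $0\le c_U\le\max\vp$. Regard
$U\mapsto c_U$ as a coloring with $1+\max\vp$ colors. The product Ramsey theorem
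(see \cite{GRS90} and \cite[\S6.4]{IP22}) states that if $m$ is large in terms of
$k$, $b$ and the number of colors, then there are $b$-element subsets
$J_i\subseteq I_i$ such that the color of $U\subseteq J_1\sqcup\dots\sqcup J_k$
depends only on the type of $U$. Every $x\in S$ is the type of such a subset,
and for this subset \eqref{eq:sum} becomes \eqref{eq:exp}.
\end{proof}

\section{Diagonalization}\label{s:diag}

\subsection{Planting witnesses}
For $i\in[k]$ and $y\in\{0,1\}^n$, the \emph{block} $(i,y)$ consists of the $n$
strings $\langle i,y,j\rangle$, $j\in[n]$. These blocks form \emph{level} $n$.
A block is a \emph{hit} if all its strings are in the oracle. For $|w|=n\ge1$,
let $F_i^A(w)$ be the number of hits $(i,y)$ at level $n$. Clearly
$F_i^A\in\SP^A$. Write $F^A=(F_1^A,\ldots,F_k^A)$.

Let $S$ be finite, let $\vp:S\to\N$, and let each $I_i$ have the size $m$ given
by Theorem~\ref{t:comm}. Let $z_\varnothing$ be drawn from any distribution on
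oracles with no hits at level $n$. Independently, assign to the elements of each
$I_i$ distinct uniformly random blocks $(i,y)$. For $T\subseteq I$, let $z_T$ be
obtained from $z_\varnothing$ by turning the blocks of $T$ into hits.

\begin{proposition}\label{p:plant}
If $\vp$ has no positive expansion, then for every verifier, the probability
that $V_{0^n}$ counts $\vp(|T|)$ on $z_T$ for all $T\in\cT(S)$ tends to zero.
\end{proposition}

\begin{proof}
Let $T'\cap T=U$. Condition on $z_\varnothing$ and on the blocks of $T$. This
determines $z_T$ and $z_U$. The oracle $z_{T'}$ differs from $z_U$ only on the
blocks of $T'\sm T$, and a given block is one of these with probability at most
$m/(2^n-m)$. So $z_{T'}$ is a hidden change of $z_U$ given $z_T$. If the
proposition fails, Lemma~\ref{l:limit} gives projectors that satisfy
\eqref{eq:star}. This contradicts Theorem~\ref{t:comm}.
\end{proof}

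\begin{remark}
The argument applies equally to $N$ one-bit blocks for each $i$, and uses only
that $\ve_n\to0$ and $q^2/N\to0$. With a slowly growing amplification, it shows
that $\Omega(\sqrt N)$ queries are needed, whatever the size of the witness.
This is tight, since for finite $S$ Grover search finds all hits with
$O(\sqrt N)$ queries.
\end{remark}

\subsection{Proof of Theorem~\ref{t:promise}}\label{ss:stages}
Suppose $\vp$ has no positive expansion. By Lemma~\ref{l:compact}, neither does
its restriction to some finite $S'\subseteq S$. Fix $t\in S'$, and start with an
oracle that has $t$ hits at every level. On the finitely many lengths for which
this is impossible, redefine $F^A$ to be $t$.

Enumerate all verifiers and treat them in stages. At each stage, choose $n$
larger than all levels chosen earlier, and larger than the length of any string
that the circuits treated earlier can query. Let $z_\varnothing$ be the current
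oracle with level $n$ emptied. If $n$ is large enough,
Proposition~\ref{p:plant} gives $T\in\cT(S')$ and an outcome for which the
current verifier does not count $\vp(|T|)$ on $z_T$. Replace the oracle by
$z_T$. Later stages preserve this failure.

In the resulting oracle $A$, the vector $F^A$ always lies in $S$, and
$\vp(F^A)\notin\SQ^A$. This proves the first assertion. The equivalences follow
from it, by Lemma~\ref{l:compact} and Proposition~\ref{p:easy}. \qed

\subsection{Proof of Theorem~\ref{t:random}}
By Proposition~\ref{p:easy}, (d) implies (a) and (b), and each of these implies
(c). It remains to show that (c) implies (d).

Fix a box $S=\{0,\ldots,b\}^k$, a function $\psi:S\to\N$ with no positive
expansion, and a verifier. Say that the verifier \emph{fails at $n$} if
$F^A(0^n)\in S$ and $V_{0^n}$ does not count $\psi(F^A(0^n))$ on $A$. We claim
that almost surely it fails at some $n$.

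Let $\sigma$ be an event that fixes finitely many oracle bits, and let $n$ be so
large that none of them is at level $n$. Given $\sigma$, the $F_i^A(0^n)$ are
independent with distribution $\mathrm{Bin}(2^n,2^{-n})$. So for large $n$, each
$x\in S$ occurs with probability at least $\rho:=\frac12 e^{-k}(b!)^{-k}$. Let
$z_\varnothing$ be the random oracle conditioned on $\sigma$ and on
$F^A(0^n)=0$. Then $z_T$ has the law of the random oracle conditioned on
$\sigma$ and on $F^A(0^n)=|T|$.

Put $\gamma=\rho/(2\,\#\cT(S))$, which does not depend on $\sigma$. If the
probability of failure at $n$ given $\sigma$ is below $\gamma$, then with
probability at least $\frac12$ the verifier is correct on all $z_T$,
$T\in\cT(S)$. By Proposition~\ref{p:plant} this is impossible for large $n$.
Hence the set of oracles on which the verifier never fails has conditional
probability at most $1-\gamma$ given every $\sigma$. By the Lebesgue density
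theorem it is a null set, as claimed.

There are countably many choices of $k$, $b$, $\psi$ and the verifier. Take $A$
outside all the corresponding null sets, and let $\vp$ satisfy (c). Then the
restriction of $\vp$ to every box has a positive expansion, and so does $\vp$,
by Lemma~\ref{l:compact}. If $c_a>0$, then
$\vp(2a)\ge\binom{2a}{a}\ge2^{\|a\|}$. On the other hand, apply (c) to the
functions that read $x_1,\ldots,x_k$ in binary from the input. Witnesses have
polynomial size, so $\log(1+\vp(x))$ is bounded by a polynomial in
$\log(2+\|x\|)$. Therefore only finitely many $c_a$ are nonzero. \qed

\section{Applications to classical problems}\label{s:appl}

\subsection{Division, decrementation and uniqueness}

\begin{corollary}\label{c:ops}
For each of the following functions there is an oracle $A$ with
$\vp(\SP^A)\not\subseteq\SQ^A$:
\begin{enumerate}
\item[(1)] $\vp(x)=x/d$ on $\{0,d,2d\}$, for any fixed $d\ge2$;
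\item[(2)] $\vp(x)=x-1$ on $\{1,2,3\}$;
\item[(3)] $\vp(x)=\min(x,1)$ on $\{0,1,2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:promise}, it suffices to rule out a positive expansion.
In (1), the values at $0$ and $d$ force $c_0=0$ and $c_d=1$, since
$\binom da>1$ for $0<a<d$. Then $\vp(2d)\ge\binom{2d}d>2$. In (2) we get
$c_0=c_1=0$ and $c_2=1$, so $\vp(3)\ge3$. In (3) we get $c_0=0$ and $c_1=1$, so
$\vp(2)\ge2$.
\end{proof}

By (1), no relativizing division principle can account for the step from
\cite{BC+24} to \cite{IS23}. By (3), some language with at most two classical
witnesses per input has no verifier with a unique quantum witness, relative to
an oracle. This complements \cite{JK+12}, where polynomially many quantum
witnesses are reduced to unique ones by a \emph{Turing} reduction.

\subsection{Hadamard inequality}
For a $3\times3$ matrix $X$, let $H_3(X)=\prod_i\big(\sum_jx_{ij}^2\big)-\det(X)^2$.
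This is nonnegative by Hadamard's inequality.

\begin{corollary}
For a random oracle $A$, almost surely $H_3(\SP^A)\not\subseteq\SQ^A$.
\end{corollary}

\begin{proof}
We use the substitution from \cite[\S7.2]{IP22}. For the matrix with rows
$(x,\binom x3,0)$, $(0,1,1)$ and $(1,0,1)$, we get
$\vp(x)=3x^2-2x\binom x3+3\binom x3^2$. Its values at $0,1,2,3$ are $0,3,12,24$,
so its coefficient at $\binom x3$ is $-3$. Since
$\vp(\SP^A)\subseteq H_3(\SP^A)$, Theorem~\ref{t:random} applies.
\end{proof}

\section{$\mathsf{TFNP}$ and $\SQ$}\label{s:tfnp}

We now prove Theorem~\ref{t:tfnp}. The new difficulty is that solutions cannot
be planted one at a time. For example, no \pr{Lonely} instance has a single
solution, so the oracle $z_U$ used in Proposition~\ref{p:plant} may not exist.
We replace it by a common extension.

\subsection{Proof setup}
We sort solutions by type, and use the following pairs $(S,\vp)$:
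\[
\begin{array}{lll}
\pr{Lonely}: & S=2\N, & \vp=x/2,\\
\pr{Iter}: & S=\{i: i\ge1\}, & \vp=i-1,\\
\pr{Excess}: & S=\{(s,d): d\ge1,\ s=2d-1\}, & \vp=s+d-1,\\
\text{the sum}: & S=\{(s,d,i): d,i\ge1,\ s=2d-1\}, & \vp=s+d+i-1.
\end{array}
\]
Here $s$ counts nonzero sources, and $d$ counts \emph{double sinks}, of indegree
$2$ and outdegree $0$.

None of these has a positive expansion. For the first two, see
Corollary~\ref{c:ops}. For the last two, letting $d=i\to\infty$ shows that an
expansion has only terms of degree at most one. Denote its constant term and its
coefficients at $s$ and $d$ by $c_0$, $c_1$ and $c_2$. Then $2c_1+c_2=3$ and
$c_0-c_1=-2$, which is impossible in $\N$.

By Lemma~\ref{l:compact}, fix a finite $S'\subset S$ on which $\vp$ has no
positive expansion. Take $I$ with $|I|\in S$ and with all parts large. Below we
define random instances $z(T,\pi)$ for $T\in\cT(S)$, where $\pi$ is an auxiliary
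choice from a finite set that does not depend on $n$. With probability $1-o(1)$
they are all valid, and the solutions of $z(T,\pi)$ have type $|T|$. The rest of
the oracle is fixed.

Suppose that, for infinitely many $n$, a verifier is correct on all valid
instances at level $n$. Then Lemma~\ref{l:limit} gives projectors $P(T,\pi)$ of
rank $\vp(|T|)$. We will show:
\begin{enumerate}
\item[(H1)] $P_T:=P(T,\pi)$ does not depend on $\pi$.
\item[(H2)] $P_{T\cup W}P_{T_0}=P_TP_{T_0}$, whenever $T,T\cup W,T_0\in\cT(S)$
and $W$ is disjoint from $T\cup T_0$.
\end{enumerate}

These two properties imply the theorem. Indeed, let $T,T',T''\in\cT(S')$ satisfy
$T'\cap T=T''\cap T$. In each of the four cases, some point of $S$ is at least
$|T'|+|T''|$. Since $I$ is large, we can enlarge $T'\cup T''$ to a set
$T^+\in\cT(S)$ using elements outside $T$. Both $T^+\sm T'$ and $T^+\sm T''$
are disjoint from $T$. By (H2),
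\[
P_{T'}P_T\,=\,P_{T^+}P_T\,=\,P_{T''}P_T .
\]
This is \eqref{eq:star}, and contradicts Theorem~\ref{t:comm}. Hence every
verifier fails on some valid instance for all large $n$. Now construct $A$ in
stages as in \S\ref{ss:stages}, starting from valid instances at all levels and
treating all four functions in turn.

\subsection{Instances of \pr{Lonely}}
Take $N=2^n$ nodes. Place the elements of $I$ at distinct uniformly random
nodes, and choose a uniformly random perfect matching of the remaining nodes.
Let $\pi$ be a perfect matching of $I\sm T$. The map $z(T,\pi)$ fixes the nodes
of $T$, and exchanges all matched pairs, including those of $\pi$.

Let $W\subseteq I$ have even size, with a perfect matching $\omega$. Condition on
the positions of $I\sm W$, and on the matching of all other nodes obtained by
adding $\omega$ to the random matching. This determines every $z(T,\pi)$ with
$\omega\subseteq\pi$. The pairs of $\omega$ are still uniformly distributed among
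the matched pairs, so a given node lies in $W$ with probability $O(1/N)$.

For (H1), take $W=I\sm T$ and $\omega=\pi$. Then every $z(T,\pi')$ is a hidden
change of $z(T,\pi)$ given $z(T,\pi)$, and the ranks agree. For (H2), choose
$\omega$ on $W$, and extend it to matchings $\pi$ of $I\sm T$ and $\pi_0$ of
$I\sm T_0$. Then $z(T\cup W,\pi\sm\omega)$ is a hidden change of $z(T,\pi)$ given
$z(T_0,\pi_0)$.

\subsection{Instances of \pr{Excess}}
Group $N=2^n$ nodes into \emph{twins} $\{2j,2j+1\}$. Here $I_1$ has $2m-1$
elements and $I_2$ has $m$. Place $I_1$ at distinct uniformly random nonzero
nodes, and independently place $I_2$ at distinct uniformly random twins. Choose
a uniformly random bijection $\beta$ from the $N-2m$ nodes outside these twins
to the $N-2m$ nodes outside $I_1\cup\{0\}$.

Let $\pi$ be a bijection from the nodes in the twins of $I_2\sm T$ to $I_1\sm T$.
We regard it as a bijection of labels, fixed before the placement. The digraph
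$z(T,\pi)$ has an edge from each node to its image under $\beta\cup\pi$, with one
modification. If the twin $\{2j,2j+1\}$ is in $T$, the edge into $2j+1$ is
redirected to $2j$. With probability $1-o(1)$, no node of $I_1\cup\{0\}$ lies in
a twin of $I_2$. In that case the solutions are exactly the sources $T\cap I_1$
and one double sink for each element of $T\cap I_2$.

Let $W\subseteq I$ have type $(2d,d)$, and let $\omega$ be a bijection from the
nodes in its twins to $W\cap I_1$. Condition on the positions of $I\sm W$ and on
the map $\beta\cup\omega$. This determines every $z(T,\pi)$ with
$\omega\subseteq\pi$. The twins of $W$ are still uniformly distributed among the
twins not used by $I_2\sm W$, and they determine $W\cap I_1$ as their image.
When $\omega$ is removed or replaced, the entry of a node changes only if that
node or one of its at most three neighbors lies in a twin of $W$. For a given
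node this has probability $O(1/N)$.

Now (H1) and (H2) follow from the same choices of $W$, $\omega$, $\pi$ and
$\pi_0$ as for \pr{Lonely}. The required bijections exist because the difference
of two nested members of $\cT(S)$ has type $(2d,d)$ for some $d\ge0$.

\subsection{Instances of \pr{Iter}}
Let $L=2^n$ and $N=4^n$. The nodes are the pairs $(r,c)$ with $0\le r\le L$ and
$c\in[N]$, in lexicographic order. Choose a row $\eta\in\{0,\ldots,L-2\}$
uniformly. The \emph{head} consists of the least node and one node in each row
$1,\ldots,\eta$. For each $i\in I$, the \emph{tail} $\tau_i$ consists of one node
in each row $\eta+1,\ldots,L-1$, and we denote its last node by $v_i$. All these
nodes are chosen independently and uniformly in their rows. With probability
$1-O(L/N)$ the tails are disjoint.

The auxiliary choice is an element $o\in T$. The map $z(T,o)$ moves along the
\emph{main path}, which is the head followed by $\tau_o$. It sends each $v_i$,
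$i\in T$, to the node directly below it, and fixes all other nodes. Its
solutions are the $v_i$, $i\in T$.

For (H2), fix $o\in T$ and $o_0\in T_0$. The instance $z(T\cup W,o)$ differs from
$z(T,o)$ only at the nodes $v_i$, $i\in W$. These are uniform in their row, and
independent of $z(T,o)$ and $z(T_0,o_0)$. So the change is hidden.

For (H1), let $o\ne o'$ be in $T$. Define $z(T,o;o')$ from $z(T,o)$ by adding
pointers along $\tau_{o'}$, keeping the old pointer at any collision. When the
tails are disjoint, this is a valid instance with the same solutions. We add
all such instances to the family in Lemma~\ref{l:limit}.

The main path is uniformly distributed for every value of $\eta$, so $\eta$ is
independent of $z(T,o)$. The nodes of $\tau_{o'}$ other than $v_{o'}$ are uniform
in their rows, given $\eta$ and $z(T,o)$. Both $z(T,o;o')$ and $z(T,o';o)$ differ
from $z(T,o)$ only at these nodes and at the last node of the head. Hence both
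are $O(1/L)$-hidden changes of $z(T,o)$ given $z(T,o)$. By symmetry, $z(T,o;o')$
is also a hidden change of $z(T,o')$ given $z(T,o')$. All ranks agree, so
\[
P(T,o)\,=\,P(T,o;o')\,=\,P(T,o') .
\]

\subsection{The sum}
Take independent instances of \pr{Excess} and \pr{Iter} as above. A hidden change
in one table stays hidden when we condition on the other table. This gives (H2).
For (H1), change the auxiliary choice in one table at a time. The proof of
Theorem~\ref{t:tfnp} is complete. \qed

\section{Open problems}\label{s:open}

\subsection{Removing the oracle}
If $\mathsf P=\mathsf{NP}$, then $\binom{x-1}{2}$ is a closure property of $\SP$
\cite[\S4.4]{IP22}, although it is not binomial-good. So the implication from (c)
to (d) in Theorem~\ref{t:random} cannot be proved without an oracle unless one
also proves $\mathsf P\ne\mathsf{NP}$.

\smallskip\noindent(1) Does this implication follow from a standard complexity
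assumption? If so, substituting a polynomial that is not binomial-good can never
show that the Kronecker or plethysm coefficients are outside $\SP$.

\subsection{Large witness spaces}
Our argument uses accepted spaces of bounded dimension, and says nothing about
the next two questions.

\smallskip\noindent(2) Suppose a verifier with $q$ queries has a spectral gap on
\emph{every} oracle. Is its count a nonnegative integer combination of
conjunctions of $q^{O(1)}$ oracle literals?

\smallskip\noindent(3) Is there a classical oracle relative to which
$\mathsf{QMA}$ has no \emph{randomized} reduction to unique quantum witnesses?
A quantum oracle with this property is constructed in \cite{AH+24}.

\end{document}
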